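# Injective matrices over commutative semirings split over an extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Qi and Cheng recently proved that a square matrix over a commutative semiring is injective if and only if its transpose is. We prove that an injective square matrix is in fact *invertible* over a larger commutative semiring, and that an injective rectangular matrix has a left inverse over one. We also extend McCoy's determinantal criterion for injectivity to all commutative semirings and all semimodules. This gives a "row rank equals column rank" theorem for matrices of every shape and rank, whose square full-rank case is the Gu–Qi–Cheng theorem. Neither additive cancellation nor a multiplicative identity is needed for these results.

## 1. Introduction

Semirings are commutative and have an absorbing zero. The zero semiring is allowed. An *extension* of a semiring $R$ is a unital commutative semiring containing $R$ as a subsemiring, with the same identity if $R$ has one. An $m\times n$ matrix $A$ over $R$, where $m,n\ge1$, is *injective* if the map $R^n\to R^m$, $u\mapsto Au$, is injective. An element $w$ of an additive monoid is *additively cancellable* if $x+w=y+w$ implies $x=y$.

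### Previous results

Over a commutative ring, McCoy's theorem says that an $m\times n$ matrix is injective if and only if its $n\times n$ minors have no common nonzero annihilator [M], [LQ, II-5.22].

Over unital commutative semirings, Reutenauer and Straubing [RS] proved that $AB=I$ implies $BA=I$ for square matrices. Tan [T2] studied injectivity through a McCoy-type condition on minors. This condition, called (D) below, is necessary for injectivity, and it is sufficient under additive cancellation. It is not sufficient in general.

The strongest result I know for arbitrary commutative semirings answers a question of Xu [X].

> **Theorem (Gu–Qi–Cheng [GQC]).** A square matrix over a commutative semiring, not necessarily unital, is injective if and only if its transpose is injective.

That theorem concerns only square matrices, and it does not say which matrices are injective.

### New results

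**Theorem A (splitting).** *Let $R$ be a commutative semiring, not necessarily unital. An $m\times n$ matrix over $R$ is injective if and only if it has a left inverse over some extension of $R$. A square matrix over $R$ is injective if and only if it is invertible over some extension of $R$.*

The transpose of an invertible matrix is invertible, so Theorem A immediately implies the Gu–Qi–Cheng theorem.

The extension is explicit and comes with a criterion for injectivity. For a square matrix $B=(b_{ij})$, let $\Delta_0(B)$ and $\Delta_1(B)$ be the sums of the monomials $\prod_i b_{i,\pi(i)}$ over the even and the odd permutations $\pi$, respectively. For an $R$-semimodule $M$, let $J_BM$ be the set of finite sums of elements
$$b_{ij}b_{ik}z\qquad (j\ne k,\ z\in M).$$
Call a finite family $\mathcal B$ of square matrices **$M$-faithful** if $x,y\in M$ must be equal whenever, for every $B\in\mathcal B$, there is $w_B\in J_BM$ with
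$$\Delta_0(B)x+\Delta_1(B)y+w_B=\Delta_0(B)y+\Delta_1(B)x+w_B. \tag{1.1}$$

For unital $R$, Section 3 constructs a homomorphism $R\to R_B$ that makes $B$ invertible. It also constructs an $R_B$-semimodule $M_B$ with an $R$-linear map $M\to M_B$.

**Theorem B (McCoy's theorem for semirings).** *Let $R$ be unital, let $M$ be an $R$-semimodule, and let $A$ be an $m\times n$ matrix over $R$. Let $\mathcal B$ be the family of $n\times n$ submatrices of $A$, which is empty if $m<n$. The following are equivalent.*

1. *$A:M^n\to M^m$ is injective.*
2. *Both of the following hold.*
   - **(D)** *If $x,y\in M$ satisfy $\Delta_0(B)x+\Delta_1(B)y=\Delta_0(B)y+\Delta_1(B)x$ for all $B\in\mathcal B$, then $x=y$.*
   - **(S)** *If $u,v\in M^n$ differ in at most one coordinate and $Au=Av$, then $u=v$.*
3. *$\mathcal B$ is $M$-faithful.*
4. *The map $M\to\prod_{B\in\mathcal B}M_B$ is injective.*

*If $m=n$, these are also equivalent to (D) together with*

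- **(C)** *$a_{ij}a_{ik}z$ is additively cancellable for all $i$, all $j\neq k$ and all $z\in M$.*

Assuming an identity here loses nothing. Put $R^1=R$ if $R$ is unital. Otherwise put $R^1=\mathbb N\times R$, with product $(k,r)(l,s)=(kl,ks+lr+rs)$. Every $R$-semimodule, including $R$ itself, is an $R^1$-semimodule.

Call vectors *independent* if the coefficients of every linear combination of them are uniquely determined.

**Theorem C (row rank equals column rank).** *Let $R$ be a commutative semiring, not necessarily unital, let $A$ be an $m\times n$ matrix over $R$, and let $k\geq1$. The following are equivalent.*

- (a) *Over some extension of $R$, the column space of $A$ contains $k$ independent vectors.*
- (b) *Over some extension of $R$, the row space of $A$ contains $k$ independent vectors.*
- (c) *Over some extension of $R$, there are matrices $X,Y$ with $YAX=I_k$.*
- (d) *The family of $k\times k$ submatrices of $A$ is $R$-faithful.*

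By Theorem B, condition (d) for $k=n$ says that $A$ is injective. So the Gu–Qi–Cheng theorem is the case $k=m=n$. Extensions cannot be omitted from Theorem C, even when $R$ is finite (Example 8.2).

**Theorem D (a total quotient semiring).** *Every unital commutative semiring $R$ has a canonical extension $Q(R)$ such that a square matrix over $R$ is injective if and only if it is invertible over $Q(R)$. Moreover $Q(Q(R))=Q(R)$, so every injective square matrix over $Q(R)$ is invertible.*

Section 7 applies these theorems to cancellation in algebras, to Orzech's theorem, and to algebraic independence.

To my knowledge Theorems A–D are new for general semirings, apart from the necessity of (D). The main new tool is Lemma 4.1. The proofs are self-contained and do not use the theorems of [GQC] or [RS].

In Sections 2–4, $R$ is unital unless stated otherwise.

## 2. Pairs and determinants

We use the standard symmetrization of a semiring; see [AGG]. Let $\widehat R$ consist of the formal expressions $r+\varepsilon s$ with $r,s\in R$, where $\varepsilon^2=1$. It acts on $\widehat M=M\times M$ by
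$$(r+\varepsilon s)(x,y)=(rx+sy,\ ry+sx).$$
A pair $(x,y)$ is *balanced* if $x=y$. Write $w^\circ=(w,w)$. We have
$$(r+\varepsilon s)\,w^\circ=((r+s)w)^\circ, \tag{2.1}$$
so sums and $\widehat R$-multiples of balanced pairs are balanced. Also, $(r+\varepsilon r)p$ is balanced for every pair $p$.

For a square matrix $B$ put
$$\delta(B)=\Delta_0(B)+\varepsilon\Delta_1(B),\qquad \operatorname{per}B=\Delta_0(B)+\Delta_1(B),$$
with $\delta=1$ for the empty matrix. Thus $\delta$ is the determinant with $\varepsilon$ in place of $-1$. The usual regroupings of the sum over permutations give three facts:

- Interchanging two rows or two columns multiplies $\delta$ by $\varepsilon$.
- If two rows are equal, then $\Delta_0=\Delta_1$.
- Laplace expansion holds, with $\varepsilon$ in place of $-1$.

For $p=(x,y)$, equation (1.1) says that $\delta(B)p+w_B^\circ$ is balanced. Condition (D) says that $p$ is balanced whenever all the pairs $\delta(B)p$ are.

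The next lemma is McCoy's argument written for pairs. Compare [T2] and [GQC, Lemma 5].

**Lemma 2.1.** *If $A:M^n\to M^m$ is injective, then (D) holds.*

*Proof.* Suppose that $p$ is unbalanced but $\delta(B)p$ is balanced for every $n\times n$ submatrix $B$. Choose a square submatrix $C$, possibly empty, of the largest size $k$ such that $\delta(C)p$ is unbalanced. Then $k<n$.

Let $C$ have rows $i_1,\dots,i_k$ and columns $j_1,\dots,j_k$, and choose another column $j_{k+1}$. Let $C_t$ have the same rows as $C$ and the columns $j_1,\dots,j_{k+1}$ with $j_t$ omitted. Define $P\in\widehat M^n$ by
$$P_{j_t}=\varepsilon^{k+1+t}\delta(C_t)p\qquad(1\le t\le k+1),$$
with all other coordinates zero.

By Laplace expansion, $(AP)_i=\delta(C')p$, where $C'$ has rows $i_1,\dots,i_k,i$ and columns $j_1,\dots,j_{k+1}$. This pair is balanced, either because $C'$ has a repeated row or by maximality of $k$. Writing $P=(u,v)$ with $u,v\in M^n$, we get $Au=Av$, hence $u=v$. But $P_{j_{k+1}}=\delta(C)p$ is unbalanced, a contradiction. ∎

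## 3. Inverting a square matrix

In an invertible matrix over a semiring, the product of entries from two different positions of one row has an additive inverse (compare [RS], [T1]). This suggests adjoining just those negatives, and then inverting a determinant.

### Adjoining negatives

Let $J$ be an ideal of $R$. Let $M[-J]$ be the localization of the additive monoid $M$ at its submonoid $JM$. Its elements are differences $x-w$ with $x\in M$ and $w\in JM$, and
$$x-w=x'-w'\iff x+w'+w''=x'+w+w''\ \text{ for some }w''\in JM.$$
An additive map from $M$ to a commutative monoid that sends $JM$ to invertible elements extends uniquely to $M[-J]$.

In particular, multiplication by $r\in R$ extends to an endomorphism of $M[-J]$. If $r\in J$, all values of this endomorphism are additively invertible, so the endomorphism has an additive inverse. Hence the additive map $R\to\operatorname{End}(M[-J])$ extends to $R[-J]$. This gives a biadditive product
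$$R[-J]\times M[-J]\to M[-J].$$

It makes $R[-J]$ a unital commutative semiring and $M[-J]$ a semimodule over it. Indeed, the remaining axioms are identities between multiadditive maps. They hold on $R$ and $M$, so they hold everywhere by uniqueness of extension. For the same reason, a homomorphism $R\to R'$ sending $J$ into an ideal $J'$ induces a homomorphism $R[-J]\to R'[-J']$.

### The semiring $R_B$

Let $B$ be a square matrix of positive size. Let $J_B$ be the ideal generated by the products $b_{ij}b_{ik}$ with $j\ne k$. This agrees with the notation $J_BM$ above.

Two different permutations differ in some row, so $\Delta_0(B)\Delta_1(B)\in J_B$. Hence $\delta(B)^2$ lies in the subsemiring $R+\varepsilon J_B$ of $\widehat R$. The map
$$\nu:R+\varepsilon J_B\to R[-J_B],\qquad r+\varepsilon s\mapsto r-s,$$
is a homomorphism. Put
$$d_B=\nu(\delta(B)^2)=\Delta_0(B)^2+\Delta_1(B)^2-2\Delta_0(B)\Delta_1(B).$$
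Thus the square of the determinant exists in $R[-J_B]$, although the determinant itself need not. Using ordinary fractions, define
$$R_B=R[-J_B][d_B^{-1}],\qquad M_B=M[-J_B][d_B^{-1}].$$

**Lemma 3.1.** *There is a matrix $G$ over $R[-J_B]$ with $GB=BG=d_BI$. In particular, $B$ is invertible over $R_B$.*

*Proof.* Let $X$ be a matrix of indeterminates of the same size as $B$. Since $\mathbb N[X]$ is additively cancellative, $T=\mathbb N[X][-J_X]$ is the subsemiring
$$\{f-g: f\in\mathbb N[X],\ g\in J_X\}$$
of $\mathbb Z[X]$. It contains $d_X=(\det X)^2$.

We claim that $T$ contains the entries of $G_X=(\det X)\operatorname{adj}X$. The $(j,i)$ entry is a sum of terms
$$\operatorname{sgn}(\pi)\operatorname{sgn}(\sigma)\prod_lX_{l,\pi(l)}\prod_{l\ne i}X_{l,\sigma(l)},$$
where $\pi,\sigma$ are permutations and $\sigma(i)=j$. If the sign is negative, then $\pi\ne\sigma$. They then differ at two or more indices, hence at some $l\ne i$, and so the monomial lies in $J_X$. This proves the claim.

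The identities $G_XX=XG_X=d_XI$ hold in $\mathbb Z[X]$, and therefore in $T$. Apply the homomorphism $T\to R[-J_B]$ induced by $X\mapsto B$. ∎

Call a pair $p$ *$B$-null* if $p+w^\circ$ is balanced for some $w\in J_BM$. By (2.1), $\widehat R$-multiples of $B$-null pairs are $B$-null. A family $\mathcal B$ is $M$-faithful exactly when a pair $p$ must be balanced if $\delta(B)p$ is $B$-null for all $B\in\mathcal B$.

**Lemma 3.2.** *Elements $x,y\in M$ have the same image in $M_B$ if and only if $\delta(B)^k(x,y)$ is $B$-null for some $k\ge0$.*

*Proof.* The images agree if and only if $d_B^lx=d_B^ly$ in $M[-J_B]$ for some $l\geq 0$. Write $\delta(B)^{2l}=r+\varepsilon s$ with $s\in J_B$, so that $d_B^l=r-s$. The equality then says that
$$rx+sy+w=ry+sx+w\quad\text{for some }w\in J_BM.$$
That is, $\delta(B)^{2l}(x,y)$ is $B$-null. An odd exponent can be made even by multiplying once more by $\delta(B)$. ∎

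**Lemma 3.3.** *A finite family $\mathcal B$ is $M$-faithful if and only if $M\to\prod_{B\in\mathcal B}M_B$ is injective.*

*Proof.* If the map is injective, then $\mathcal B$ is $M$-faithful by Lemma 3.2 with $k=1$.

Conversely, let $\mathcal B$ be $M$-faithful, and suppose that $x\ne y$ have the same image. Put $p=(x,y)$, and choose $k$ such that $\delta(B)^kp$ is $B$-null for all $B\in\mathcal B$. Among the unbalanced pairs
$$q=\Big(\prod_{B\in\mathcal B}\delta(B)^{\alpha_B}\Big)p,\qquad 0\le\alpha_B\le k,$$
choose one with $\sum_B\alpha_B$ maximal.

If $\alpha_B<k$, then $\delta(B)q$ is balanced by maximality. If $\alpha_B=k$, then $\delta(B)q$ is a multiple of $\delta(B)^kp$. In both cases $\delta(B)q$ is $B$-null. Faithfulness makes $q$ balanced, a contradiction. ∎

**Lemma 3.4.** *Let $R$ be not necessarily unital, and let $\mathcal B$ be a finite $R$-faithful family of square matrices of positive size over $R$. Then $R$ embeds in $\prod_{B\in\mathcal B}(R^1)_B$.*

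*Proof.* Let $M$ be the $R^1$-semimodule $R$. Suppose that $x,y\in R$ have the same image in $(R^1)_B$. By Lemma 3.2, $\delta(B)^k(x,y)+w^\circ$ is balanced for some $k$ and some $w$ in the ideal $J_B$ of $R^1$.

Multiply this pair by $\delta(B)$. Since $\operatorname{per}B\in R$, we have $(\operatorname{per}B)w\in J_BM$. So $x,y$ have the same image in $M_B$, again by Lemma 3.2. Now apply Lemma 3.3. ∎

## 4. Critical pairs

The next lemma modifies an unbalanced pair until each element of a given finite set behaves in an all-or-nothing way, both multiplicatively and additively.

For $U,V\subseteq R$, let $\langle U\rangle$ be the multiplicative monoid generated by $U$, and let $VM=\sum_{a\in V}aM$. Thus $\langle\varnothing\rangle=\{1\}$ and $\varnothing M=\{0\}$.

**Lemma 4.1.** *Let $E\subseteq R$ be finite, and let $p_0\in\widehat M$ be unbalanced. There are subsets $U,V\subseteq E$, an element $z\in M$, and a pair $p=rp_0+w_0^\circ$ with $r\in R$ and $w_0\in M$, such that:*

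- (i) *$ap$ is balanced for every $a\in E\setminus U$;*
- (ii) *$p+(az)^\circ$ is balanced for every $a\in E\setminus V$;*
- (iii) *$sp+w^\circ$ is unbalanced for all $s\in\langle U\rangle$ and $w\in VM$.*

*Proof. Multiplicative step.* Choose $U\subseteq E$ maximal such that $sp_0$ is unbalanced for all $s\in\langle U\rangle$. This is possible because the empty set has that property. Say that a pair $q$ *survives* if $sq$ is unbalanced for all $s\in\langle U\rangle$. Multiples of a pair that does not survive do not survive either.

By maximality, for each $a\in E\setminus U$ some pair $a^kp_0$ does not survive. Hence only finitely many exponent vectors $(\alpha_a)$ give a surviving pair
$$q=\Big(\prod_{a\in E\setminus U}a^{\alpha_a}\Big)p_0.$$
The zero vector is one of them. Choose one with $\sum_a\alpha_a$ maximal. Then for each $a\in E\setminus U$ there is $s_a\in\langle U\rangle$ such that $s_aaq$ is balanced. The pair $p_1=(\prod_as_a)q$ survives, and $ap_1$ is balanced for all $a\in E\setminus U$.

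*Additive step.* Choose $V\subseteq E$ maximal such that
$$sp_1+w^\circ\text{ is unbalanced for all }s\in\langle U\rangle,\ w\in VM. \tag{4.1}$$
The empty set has this property because $p_1$ survives.

By maximality, for each $a\in E\setminus V$ there are $t_a\in\langle U\rangle$, $w_a\in VM$ and $z_a\in M$ such that
$$t_ap_1+w_a^\circ+(az_a)^\circ\text{ is balanced}. \tag{4.2}$$
After multiplying each of these pairs by the product of the other elements $t_{a'}$, we may assume that all $t_a$ equal one element $t\in\langle U\rangle$. If $V=E$, take $t=1$. Put
$$p=tp_1+\sum_{a\in E\setminus V}w_a^\circ,\qquad z=\sum_{a\in E\setminus V}z_a.$$

Property (i) passes from $p_1$ to $p$. The pair in (ii) is the pair in (4.2) plus a balanced pair. Property (iii) follows from (4.1), since $t\in\langle U\rangle$ and every $w_a$ lies in $VM$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

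**(1) ⇒ (2).** Condition (S) is immediate, and (D) is Lemma 2.1.

**(3) ⇒ (4).** This is Lemma 3.3.

**(4) ⇒ (1).** If $Au=Av$, then $Bu=Bv$ for each $B\in\mathcal B$. By Lemma 3.1, $u$ and $v$ have the same image in every $M_B^n$. Hence $u=v$.

**(2) ⇒ (3).** Suppose that (3) fails. Then there is an unbalanced pair $p$, with elements $w_B\in J_BM$, such that
$$\delta(B)p+w_B^\circ\text{ is balanced for every }B\in\mathcal B. \tag{5.1}$$
This property persists when $p$ is replaced by $rp+w_0^\circ$ and each $w_B$ by $rw_B$. Apply Lemma 4.1 to the set $E$ of entries of $A$. We may then assume that $p$ also satisfies (i)–(iii) for some $U,V,z$. There are two cases.

*Case 1: there is an element $c\in U\cap V$.*

Let $\mathcal B_1$ consist of those $B\in\mathcal B$ that have a permutation monomial with all its factors in $U$. For each such $B$, fix one such monomial $t_B$. Put
$$t=\prod_{B\in\mathcal B_1}t_B,\qquad 
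w=\sum_{B\in\mathcal B_1}\Big(\prod_{B'\in\mathcal B_1\setminus\{B\}}t_{B'}\Big)w_B,\qquad 
q=tp+w^\circ.$$
For every $B\in\mathcal B$,
$$\delta(B)q=t\,\delta(B)p+((\operatorname{per}B)w)^\circ.$$
We check that this pair is balanced.

- If $B\notin\mathcal B_1$, every permutation monomial of $B$ has a factor in $E\setminus U$. So $\delta(B)p$ is balanced by (i), and hence so is $\delta(B)q$.
- If $B\in\mathcal B_1$, then $t_B$ is a summand of $\operatorname{per}B$. So $(\operatorname{per}B)w=tw_B+w'$ for some $w'\in M$. Then $\delta(B)q=t(\delta(B)p+w_B^\circ)+(w')^\circ$, which is balanced by (5.1).

By (D), $q$ is balanced. Hence $cq=(ct)p+(cw)^\circ$ is balanced. Since $ct\in\langle U\rangle$ and $cw\in VM$, this contradicts (iii).

*Case 2: $U\cap V=\varnothing$.*

We first show that for each column $l$ there is a row $i=i(l)$ such that
$$a_{il}\in U\qquad\text{and}\qquad a_{ij}\in V\ \text{ for all }j\ne l. \tag{5.2}$$
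Suppose that there is no such row for some $l$. Put $z'=\sum_{h=1}^m a_{hl}z$. Let $P\in\widehat M^n$ have $p$ in coordinate $l$ and $(z')^\circ$ in every other coordinate. Then
$$(AP)_i=a_{il}p+\sum_{j\ne l}(a_{ij}z')^\circ.$$
If $a_{il}\notin U$, this is balanced by (i). Otherwise $a_{ij}\notin V$ for some $j\ne l$. The element $a_{ij}z'$ has $a_{il}a_{ij}z$ as a summand, so $(AP)_i$ is the sum of
$$a_{il}\big(p+(a_{ij}z)^\circ\big)$$
and a balanced pair. It is therefore balanced by (ii).

Thus $P=(u,v)$ satisfies $Au=Av$. By (iii), $p$ is unbalanced, so $u$ and $v$ differ in exactly one coordinate. This contradicts (S), and (5.2) follows.

Since $U\cap V=\varnothing$, the rows $i(1),\dots,i(n)$ are distinct. Let $B$ be the submatrix with these rows, in this order. Reordering rows leaves $J_B$ unchanged and multiplies $\delta(B)$ by a power of $\varepsilon$, so (5.1) applies to $B$. The diagonal entries of $B$ lie in $U$. Its off-diagonal entries lie in $V$, and hence outside $U$.

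Let $s\in\langle U\rangle$ be the product of the diagonal entries. The monomial $\mu$ of any nonidentity permutation has an off-diagonal factor. So $\mu p$ is balanced by (i), and its coordinates lie in $VM$. Consequently
$$\delta(B)p=sp+w^\circ\quad\text{for some }w\in VM.$$
Each generator $b_{ij}b_{ik}$ of $J_B$ also has an off-diagonal factor, so $w_B\in VM$. Now (5.1) says that $sp+(w+w_B)^\circ$ is balanced, contradicting (iii).

This proves the equivalence of (1)–(4).

**The square case.** Here $\mathcal B=\{A\}$. Assume (1)–(4), so that (D) holds. If $x+w=y+w$ with $w\in J_AM$, then $x$ and $y$ have the same image in $M_A$, so $x=y$ by (4). This gives (C).

Conversely, sums of additively cancellable elements are additively cancellable. So (C) allows us to cancel $w_A$ in (1.1), and (D) then gives (3). ∎

### Proof of Theorem A

A matrix with a left inverse over an extension is clearly injective.

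Conversely, let $A$ be injective. Apply Theorem B over $R^1$ with $M=R$. It shows that the family $\mathcal B$ of $n\times n$ submatrices is $R$-faithful. By Lemma 3.4,
$$S=\prod_{B\in\mathcal B}(R^1)_B$$
is an extension of $R$. Over the factor $(R^1)_B$, selecting the rows of $B$ and then applying $B^{-1}$ gives a left inverse of $A$. Together these form a left inverse over $S$.

If $m=n$, then $S=(R^1)_A$, and $A$ is invertible over $S$ by Lemma 3.1. ∎

**Corollary 5.1.** *There is one extension of $R$ over which all injective matrices over $R$, of all shapes, have left inverses.*

*Proof.* Let $F$ be a nonempty finite set of injective matrices. Their block diagonal sum is injective, so it has a left inverse over an extension $S_F$. The diagonal blocks of this inverse are left inverses of the members of $F$.

In $\prod_FS_F$, identify two elements if they agree at all $F$ containing some fixed finite set. This is a congruence. The diagonal map embeds $R$ in the quotient, and every injective matrix over $R$ has a left inverse there. ∎

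## 6. Proof of Theorem C

**(d) ⇒ (c).** By Lemma 3.4, the product of the semirings $(R^1)_B$ over all $k\times k$ submatrices $B$ is an extension of $R$. In the factor indexed by $B$, write $B=Y_0AX_0$, where $Y_0$ and $X_0$ select rows and columns. Take $X=X_0$ and $Y=B^{-1}Y_0$ in that factor.

**(c) ⇒ (a).** The matrix $AX$ has a left inverse, so its $k$ columns are independent.

**(a) ⇒ (d).** There are an extension $S$ and an $n\times k$ matrix $X$ over $S$ such that $AX$ is injective over $S$. Fix $x\ne y$ in $R$. We apply Theorem B three times.

First, by condition (4) for $AX$, there is a matrix $A'$ formed from $k$ rows of $A$ such that $x$ and $y$ remain distinct in $T=S_{A'X}$. Over $T$ the matrix $A'X$ is invertible, so $A'$ has a right inverse. Hence the $n\times k$ matrix $(A')^{\mathsf T}$ is injective over $T$.

Second, by condition (4) for $(A')^{\mathsf T}$, there is a $k\times k$ submatrix $B$ of $A'$ such that $x$ and $y$ remain distinct in $T'=T_{B^{\mathsf T}}$. Over $T'$ the matrix $B^{\mathsf T}$ is invertible, and hence so is $B$.

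Third, $B$ is injective over $T'$, so $\{B\}$ is $T'$-faithful. If (1.1) held in $R$ for this $B$, its image in $T'$ would force $x$ and $y$ to become equal there.

Thus for any $x\ne y$ there is a $k\times k$ submatrix $B$ for which (1.1) has no solution $w_B$. This is (d).

We have shown that (a), (c) and (d) are equivalent. Condition (c) is invariant under transposition, and (b) is condition (a) for $A^{\mathsf T}$. ∎

## 7. The total quotient semiring and applications

In this section $R$ is unital. Let
$$K(R)=\{r\in R:\ rs\text{ is additively cancellable for every }s\in R\}.$$
This is an ideal, which we abbreviate to $K$. Its elements are additively cancellable, so $R$ embeds in $R[-K]$.

Define $Q(R)$ by inverting all multiplicatively cancellable elements of $R[-K]$. Then $R\subseteq R[-K]\subseteq Q(R)$. For a ring, $Q(R)$ is the total ring of fractions. For $R=\mathbb N$ it is $\mathbb Q$.

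### Proof of Theorem D

A matrix over $R$ that is invertible over $Q(R)$ is injective.

Conversely, let $A$ be square and injective. Condition (C) gives $J_A\subseteq K$, so there is a homomorphism $R[-J_A]\to R[-K]$. By Lemma 3.1 it suffices to show that the image $d$ of $d_A$ is multiplicatively cancellable in $R[-K]$.

Suppose that $d\xi=d\eta$. Choose $w\in K$ such that $x=\xi+w$ and $y=\eta+w$ both lie in $R$. Then $dx=dy$. Writing $\delta(A)^2=r+\varepsilon s$, we get $rx+sy=ry+sx$ in $R[-K]$, and hence in $R$. So $\delta(A)^2(x,y)$ is balanced. Two applications of (D) give $x=y$, and therefore $\xi=\eta$.

It remains to show that $Q=Q(R)$ satisfies $Q(Q)=Q$. Let $\xi=(r-w)/e\in K(Q)$, where $r\in R$, $w\in K$, and $e$ is a denominator. The ideal $K(Q)$ contains all additively invertible elements of $Q$, so it contains $r=e\xi+w$. Hence $r\in K$, and $\xi$ is additively invertible. Thus $Q[-K(Q)]=Q$.

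Finally, if a fraction is multiplicatively cancellable in $Q$, then its numerator is multiplicatively cancellable in $R[-K]$. So the fraction is already a unit. ∎

### Applications

As noted in [GQC], their theorem says that the left- and right-cancellative elements of $M_n(R)$ coincide. The same holds in every algebra that is free of finite rank, for example in triangular matrix semirings and in monoid semirings of finite monoids.

**Corollary 7.1.** *Let $\Lambda$ be an associative unital $R$-algebra, not necessarily commutative, that is free of finite rank as an $R$-semimodule. An element of $\Lambda$ is left cancellative if and only if it is right cancellative.*

*Proof.* Let $\Lambda'\supseteq\Lambda$ be the $Q(R)$-algebra with the same basis and structure constants. If $a\in\Lambda$ is left cancellative, the matrix of left multiplication by $a$ is injective. By Theorem D, left multiplication by $a$ is bijective on $\Lambda'$.

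So $ab=1$ for some $b\in\Lambda'$, and $a(ba)=a\cdot1$ gives $ba=1$. Thus $a$ is a unit of $\Lambda'$, and in particular it is right cancellative. The converse is symmetric. ∎

Orzech proved that, over a commutative ring, a linear surjection from a submodule of a finitely generated module onto that module is injective [O]; see also [G]. This fails for semirings (Example 8.3), but it remains true for free semimodules.

**Corollary 7.2.** *If $L$ is a subsemimodule of $R^n$, then every surjective linear map $f:L\to R^n$ is an isomorphism.*

*Proof.* Choose preimages in $L$ of the standard basis vectors, and let $A$ have them as its columns. Then $AR^n\subseteq L$ and $f(Au)=u$ for all $u\in R^n$. So $A$ is injective, and hence invertible over $Q(R)$.

For $v\in L$, use a common denominator to write
$$A^{-1}v=\frac{u-u'}{r-r'},\qquad u\in R^n,\ u'\in K^n,\ r\in R,\ r'\in K.$$
Then $rv+Au'=r'v+Au$ in $R^n$, and all four terms lie in $L$. Applying $f$ gives $rf(v)+u'=r'f(v)+u$. Hence $f(v)=A^{-1}v$ in $Q(R)^n$, so $f$ is injective. ∎

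**Corollary 7.3.** *Independent linear forms $\ell_1,\dots,\ell_n\in R[X_1,\dots,X_m]$ are algebraically independent. That is, the substitution $R[Y_1,\dots,Y_n]\to R[X_1,\dots,X_m]$ given by $Y_j\mapsto\ell_j$ is injective.*

*Proof.* Write $\ell_j=\sum_ia_{ij}X_i$. By Theorem A, the matrix $(a_{ij})$ has a left inverse $(c_{li})$ over an extension $S$. Over $S$, the substitution $X_i\mapsto\sum_lc_{li}Y_l$ sends each $\ell_j$ back to $Y_j$. ∎

## 8. Sharpness

**Example 8.1 (both conditions in Theorem B are needed).** Over the Boolean semiring, $\begin{pmatrix}1&1\\0&1\end{pmatrix}$ has $\Delta_0=1$ and $\Delta_1=0$, so it satisfies (D). It is not injective, since it identifies $(0,1)^{\mathsf T}$ and $(1,1)^{\mathsf T}$. Over $\mathbb Z$, the matrix $\begin{pmatrix}1&1\\1&1\end{pmatrix}$ satisfies (S) and (C) but is not injective.

**Example 8.2 (extensions are needed in Theorem C, and Theorem D needs square matrices).** Give $\{0<1<\infty\}$ the addition $\max$ and the multiplication in which $0$ is absorbing, $1$ is the identity, and $\infty^2=\infty$. In the Cartesian square of this semiring put $a=(1,\infty)$ and $b=(\infty,1)$. Then $R=\{0,1,a,b,ab\}$ is a subsemiring.

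The column $A=(a,b)^{\mathsf T}$ is injective, because $ax$ determines the first coordinate of $x$ and $bx$ determines the second. Its row space is $\{0,a,b,ab\}$. Each element $c$ of this set satisfies $c\cdot c=c\cdot1$ and $c\ne1$. So over $R$ itself, the column space contains an independent vector and the row space does not.

Here $K(R)=0$, and $1$ is the only multiplicatively cancellable element. Thus $Q(R)=R$, and $A$ has no left inverse over $Q(R)$.

**Example 8.3 (free cannot be replaced by projective).** This example is modelled on the tropical representation of the bicyclic monoid [IM]. Let $R=(\mathbb Z\cup\{-\infty\},\max,+)$; the signs $+$ and $-$ below denote ordinary arithmetic. The semimodule
$$P=\{(x,y)\in R^2:x\ge y\}$$
is a retract of $R^2$ under $(x,y)\mapsto(\max(x,y),y)$. So it is finitely generated and projective. Define endomorphisms of $P$ by
$$g(x,y)=(x+1,y),\qquad f(x,y)=(\max(x-1,y),y).$$
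Then $fg=\mathrm{id}$, so $g$ is injective and $f$ is surjective.

The linear functionals $x$ and $\max(x,y+1)$ on $P$ are different, but both become $x+1$ after composition with $g$. So the dual of $g$ is not injective. Also $f(0,0)=f(1,0)$, so $f$ is not injective. Thus both transpose symmetry and Corollary 7.2 fail for finitely generated projective semimodules.
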